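\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,textwidth=15.2cm,textheight=24cm,centering]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\K}{\mathcal K}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Ks}{\mathcal K_{\mathrm s}}
\newcommand{\Ksp}{\mathcal K_{\mathrm s}^{p}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Orth}{\mathrm O}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

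\title[A Short Proof of the Monotone Hadwiger Theorems]{A Short Proof of the Monotone Hadwiger Theorems\\ in Spherical and Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a single short proof of the classifications of monotone invariant
valuations on spherical and on hyperbolic convex sets. It also yields the
continuous classification in hyperbolic space. The main step is the formula
$\int\lambda(P\cap gQ)\dd g=\lambda(Q)\vol(P)$ for a simple, invariant,
locally bounded Borel valuation $\lambda$ on polytopes. The left side is
symmetric in $P$ and $Q$, so $\lambda$ is proportional to volume. The formula
comes from counting how often a segment enters and leaves $P$. No reflections,
triangulations or smoothing are used, and monotone valuations are handled
through their upper semicontinuous envelopes.
\end{abstract}

\maketitle

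\section{Introduction}

By Hadwiger's theorem, the intrinsic volumes span the continuous
motion-invariant valuations on convex bodies in $\R^n$ \cite{Hadwiger}.
McMullen asked for a spherical analogue, once under continuity and once under
monotonicity \cite[Problem~49]{GruberSchneider}. The first question was
answered by Knoerr \cite{KnoerrSphere} and by Wang and Wu \cite{WangWu}, and
the second by Fu \cite{Fu} and by Lotz \cite{Lotz}. Fu also proved both
classifications in hyperbolic space. We derive his spherical and hyperbolic
theorems from one short argument.

Let $\Ks(\Sph^n)$ be the family of sets $K=C\cap\Sph^n$, where $C=K^\vee$ is a
closed convex cone in $\R^{n+1}$. Such a set is \emph{proper} if $K^\vee$
contains no line, that is, if $K$ lies in an open hemisphere. The proper sets,
including $\varnothing$, form $\Ksp(\Sph^n)$. A \emph{valuation} on a family
of sets is a real function $\mu$ with $\mu(\varnothing)=0$ such that
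\[
 \mu(K)+\mu(L)=\mu(K\cup L)+\mu(K\cap L)
\]
whenever all four sets belong to the family. It is \emph{monotone} if
$K\subseteq L$ implies $\mu(K)\leq\mu(L)$, and \emph{monotone on nonempty
sets} if this holds for $K\neq\varnothing$. Continuity refers to the Hausdorff
metric, with $\varnothing$ as an isolated point.

Let $v_k$ denote the conic intrinsic volumes and $\nu_k$ the invariant
probability measure on the $k$-dimensional subspaces of $\R^{n+1}$. For
$0\leq j\leq n$, the spherical intrinsic volumes on $\Ks(\Sph^n)$ and the
normalized quermassintegrals on $\Ksp(\Sph^n)$ are
\[
 v_j^{\mathrm s}(K)\coloneqq v_{j+1}(K^\vee),\qquad
 U_j(K)\coloneqq\tfrac12\,\nu_{n+1-j}\{L:K\cap L\neq\varnothing\}.
\]

\begin{theorem}[Monotone Spherical Hadwiger Theorem \cite{Fu,Lotz}]\label{thm:sphere}
Let $n\geq1$.
\begin{enumerate}
\item The $\SO(n+1)$-invariant valuations on $\Ksp(\Sph^n)$ that are monotone
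on nonempty sets are exactly the sums
\[
 \sum_{j=0}^nc_jU_j,\qquad c_0\in\R,\quad c_1,\ldots,c_n\geq0.
\]
Such a sum is monotone precisely when $c_0\geq0$ as well.
\item The monotone $\SO(n+1)$-invariant valuations on $\Ks(\Sph^n)$ are
exactly the sums
\[
 \sum_{j=0}^na_jv_j^{\mathrm s},\qquad 0\leq a_0\leq a_1\leq\cdots\leq a_n.
\]
\end{enumerate}
In both cases the coefficients are unique, and the valuation is continuous and
$\Orth(n+1)$-invariant.
\end{theorem}

The earlier proofs follow Wang and Wu in writing a simplex as a signed sum of
cones with a common apex and averaging the apex over the whole sphere. Fu does
this within a class of valuations built from continuous and monotone terms.
The simplest proof known to us is that of Lotz \cite[Sections~3--4]{Lotz}. He
extends the simple part of the valuation to nonproper polytopes and bounds it
globally. He then obtains reflection invariance from triangulations and the
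incentre dissection of a simplex, and proves that the functions of the apex
are Lebesgue measurable. After these preparations, the facet terms cancel by
reflection. A variant with orthoschemes is given in \cite{LotzOrthoschemes}.

Let $\K(\Hyp^n)$ be the family of compact convex subsets of hyperbolic space,
including $\varnothing$, and let $\chi$ equal $1$ on its nonempty members and
$0$ on $\varnothing$. The quermassintegral $W_k^{(n)}(K)$, $0\leq k<n$, is the
invariant measure of the complete totally geodesic $k$-dimensional subspaces
that meet $K$. Any positive normalization may be used.

\begin{theorem}[Hyperbolic Hadwiger Theorem \cite{Fu}]\label{thm:hyperbolic}
Let $n\geq1$, and let $\mu$ be a valuation on $\K(\Hyp^n)$ that is invariant
under orientation-preserving isometries.
\begin{enumerate}
\item $\mu$ is continuous exactly when
$\mu=a\chi+\sum_{k=0}^{n-1}b_kW_k^{(n)}$ with real coefficients. These are
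then unique.
\item $\mu$ is monotone on nonempty sets exactly when it has this form with
all $b_k\geq0$.
\item $\mu$ is monotone exactly when it has this form with $a\geq0$ and all
$b_k\geq0$.
\end{enumerate}
\end{theorem}

Fu assumes invariance under reflections as well. Since $\Hyp^n$ has infinite
volume, he uses a separate argument, which smooths the values on simplices by
a kernel and then extracts a density. Knoerr \cite{KnoerrHyperbolic}
classified the continuous invariant valuations on hyperbolic polytopes, also
by smoothing.

Our proof replaces the whole sphere by a moving polytope $gQ$, where $g$ runs
through the group $G$ of orientation-preserving isometries. For a simple
invariant valuation $\lambda$ that is Borel and locally bounded, we show that
\begin{equation}\label{eq:kinematic}
 \int_G\lambda(P\cap gQ)\dd g=\lambda(Q)\vol(P).
\end{equation}
The substitution $g\mapsto g^{-1}$ interchanges $P$ and $Q$ on the left, so
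$\lambda(Q)\vol(P)=\lambda(P)\vol(Q)$. Everything happens inside $gQ$, and
therefore the extension to nonproper polytopes and the global bound are not
needed. Neither are triangulations or the incentre dissection. An upper
semicontinuous envelope takes the place of the measurability lemmas. The same
lines apply to $\Sph^n$ and $\Hyp^n$.

Several ingredients are borrowed. Identity \eqref{eq:shadow} and the integral
\eqref{eq:beta} below are localized forms of the signed cone identity and the
coning transform of Wang and Wu \cite[Section~3]{WangWu}, and the idea of
removing such a transform by induction is theirs. The interpretation of signs
by entering and leaving rays appears in \cite[Remark~3.6]{Lotz}. Interchanging
$P$ and $Q$ imitates the classical proof that Haar measure is unique. In
$\R^n$, formulas like \eqref{eq:kinematic} are usually deduced from Hadwiger's
theorem \cite[Section~5.1]{SchneiderWeil}, and we reverse that order. The
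reduction to simple valuations is standard, and the test for the signs of the
coefficients is adapted from \cite[Lemma~10.2]{Fu}. No result of the recent
papers is used in the proofs.

\section{Preliminaries}

\subsection{Convex sets, charts, and topology}
From now on $X$ is $\Sph^n$ or $\Hyp^n$, with $n\geq1$ and Riemannian volume
$\vol$, and \emph{invariant} means $G$-invariant. We write $\K(X)$ for
$\Ksp(\Sph^n)$ or $\K(\Hyp^n)$, and $\Pol(X)$ for the polytopes in $\K(X)$,
including $\varnothing$. A \emph{flat} is a great subsphere or a complete
totally geodesic subspace, and a \emph{hyperplane} is a flat of codimension
one. For $n\geq2$, a hyperplane is again a sphere or a hyperbolic space, and
its orientation-preserving isometries extend to elements of $G$ that preserve
both of its sides.

A \emph{chart} is the gnomonic projection of an open hemisphere, or the Klein
model of $\Hyp^n$. Every member of $\K(X)$ lies in a chart. There, segments,
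convex sets, polytopes, flats and Hausdorff convergence are the Euclidean ones.

The group $G$ is compact, semisimple or abelian, hence unimodular. Its Haar
measure $\mathrm dg$ is thus invariant under translations and inversion. We
normalize it so that, for each $q\in X$, its image under $g\mapsto gq$ is
$\vol$.

We shall use the standard fact that a map $t\mapsto S(t)$ from a metric space
to $\K(X)$ is Borel if its graph $\{(t,z):z\in S(t)\}$ is closed. Indeed, each
function $t\mapsto\dist(z,S(t))\in[0,\infty]$ is then lower semicontinuous.
The Hausdorff distance of nonempty sets $S,A$ is the supremum of
$|\dist(z,S)-\dist(z,A)|$ over a countable dense set of points $z$, and
$\K(X)$ is separable.

\subsection{Valuations and quermassintegrals}
A valuation is \emph{simple} if it vanishes on sets of dimension less than
$n$. A function on $\Pol(X)$ is \emph{regular} if it is Borel and, for each
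polytope $Q$, bounded on the polytopes contained in $Q$. A continuous function
on $\K(X)$ is regular on $\Pol(X)$ by Blaschke's selection theorem.

The flats of codimension $j$ carry an isometry-invariant Radon measure $m_j$,
unique up to a positive factor; see \cite[Section~17.3]{Santalo} and
\cite[Theorem~13.3.1]{SchneiderWeil}. In $\Hyp^n$ put $U_0=\chi$ and
$U_j=W_{n-j}^{(n)}$ for $j\geq1$. With a suitable normalization of $m_j$, we
then have in both spaces
\[
 U_j(K)=m_j\{E:E\cap K\neq\varnothing\},\qquad K\in\K(X),\quad 0\leq j\leq n.
\]
Thus $U_0$ is a positive constant on nonempty sets, and $U_n$ is a positive
multiple of $\vol$.

In a chart, $m_j$ and its Euclidean counterpart are smooth positive densities
on the manifold of flats. Hence, for $j\geq1$ and nonempty convex $K\subseteq L$
in a fixed compact part of the chart,
\begin{equation}\label{eq:comparison}
 0\leq U_j(L)-U_j(K)\leq
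 \mathrm{const}\int_{\Gr(\R^n,j)}|\pi_YL\setminus\pi_YK|\dd Y.
\end{equation}
Here $\pi_Y$ is the orthogonal projection onto the $j$-dimensional subspace
$Y$, $|\cdot|$ is Lebesgue measure in $Y$, and $\mathrm dY$ is the invariant
probability measure. The following properties are well known.

\begin{lemma}\label{lem:U}
The $U_j$ are continuous, monotone, isometry-invariant valuations on $\K(X)$,
and are linearly independent on $\Pol(X)$. On a flat of dimension $k\geq1$,
the restriction of $U_j$ is zero for $j>k$, and is a positive multiple of the
$U_j$ of that flat for $j\leq k$.
\end{lemma}

\begin{proof}
Monotonicity and invariance are clear. If $K\cup L\in\K(X)$, then
$E\cap(K\cup L)$ is connected, so a flat $E$ that meets $K$ and $L$ also meets
$K\cap L$. This gives the valuation identity. By Kubota's formula, the
integral in \eqref{eq:comparison} is a multiple of $V_j(L)-V_j(K)$, where
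$V_j$ is the Euclidean intrinsic volume, which is continuous. For $K_i\to K$,
comparing both sets with $\conv(K_i\cup K)$ gives $U_j(K_i)\to U_j(K)$.

For the restriction it suffices to treat a hyperplane $H$ and $j<n$. The flats
inside $H$ form an $m_j$-null set. On the other flats that meet $H$, the map
$E\mapsto E\cap H$ carries $m_j$ to a nonzero Radon measure invariant under the
isometries of $H$, and uniqueness of such measures applies. Finally, on a
$k$-dimensional polytope $U_k$ is positive and $U_j$ vanishes for $j>k$. This
gives linear independence.
\end{proof}

\section{Simple valuations and volume}

We first recall that simple valuations respect dissections; compare
\cite[Lemma~3.2]{Lotz}.

\begin{lemma}\label{lem:cutting}
Let $\lambda$ be a simple valuation on $\Pol(X)$, and let $P_1,\ldots,P_m$ be
polytopes inside a polytope $Q$. If $\sum_ia_i\one_{P_i}=0$ almost everywhere,
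then $\sum_ia_i\lambda(P_i)=0$.
\end{lemma}

\begin{proof}
We may discard the $P_i$ of dimension less than $n$. Cut $Q$ by the facet
hyperplanes of all the others, and let $C$ run through the $n$-dimensional
cells. Since $\lambda$ is simple, it is additive under each cut, so
$\lambda(P_i)=\sum_{C\subseteq P_i}\lambda(C)$. Evaluating the hypothesis at a
generic point of $C$ gives $\sum_{i:\,C\subseteq P_i}a_i=0$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:simple}
Every simple, regular, invariant valuation $\lambda$ on $\Pol(X)$ is a
multiple of $\vol$.
\end{proposition}

\begin{proof}
We use induction on $n$. Fix $n$-dimensional polytopes $P,Q$ and a point
$q\in Q$. For $g\in G$ and $F\in\Pol(X)$, let
\[
 S_g(F)\coloneqq\{z\in gQ:[gq,z]\cap F\neq\varnothing\}
\]
be the shadow that $F$ casts in $gQ$ when lit from $gq$. In a chart containing
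$gQ$, it is the intersection of $gQ$ with the polyhedron
$\{gq+t(x-gq):x\in F\cap gQ,\ t\geq1\}$, so it is a polytope.

Let $H$ be a hyperplane, and let $s:X\to\{-1,0,1\}$ be $0$ on $H$, $1$ on one
side and $-1$ on the other. For polytopes $F\subseteq H$, define
\begin{equation}\label{eq:beta}
 \beta_s(F)\coloneqq\int_Gs(gq)\,\lambda(S_g(F))\dd g.
\end{equation}
The map $(g,F)\mapsto S_g(F)$ has closed graph, so the integrand is Borel in
$(g,F)$. It is bounded by $\sup_{R\subseteq Q}|\lambda(R)|$, and it vanishes
outside the compact set $\{g:gQ\cap F\neq\varnothing\}$. Hence $\beta_s$ is
well defined and, by Fubini's theorem, regular. Since $S_{hg}(hF)=hS_g(F)$,
\begin{equation}\label{eq:equivariance}
 \beta_{s\circ h^{-1}}(hF)=\beta_s(F)\quad(h\in G),\qquad \beta_{-s}=-\beta_s.
\end{equation}

For each facet $F$ of $P$, let $s_F$ be the sign function of its hyperplane
that is positive on the outer side. Suppose that $gq$ lies in none of these
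hyperplanes, and follow the segment from $gq$ to a generic point $z\in gQ$. It
crosses $F$ exactly when $z\in S_g(F)$. At that crossing it enters $P$ if
$s_F(gq)=1$, and leaves $P$ if $s_F(gq)=-1$. The number of entries minus the
number of exits is $\one_P(z)-\one_P(gq)$, so
\begin{equation}\label{eq:shadow}
 \one_{P\cap gQ}=\one_P(gq)\,\one_{gQ}+\sum_Fs_F(gq)\,\one_{S_g(F)}
 \qquad\text{almost everywhere}.
\end{equation}
Applying Lemma~\ref{lem:cutting} and integrating over $g$, we obtain
\[
 \int_G\lambda(P\cap gQ)\dd g=\lambda(Q)\vol(P)+\sum_F\beta_{s_F}(F).
\]

We claim that the last sum is zero. If $n=1$, the element of $G$ that takes
one endpoint of $P$ to the other takes the outer side to the inner side, so
the two terms cancel by \eqref{eq:equivariance}. Let $n\geq2$. For
$gq\notin H$, a segment starting at $gq$ meets $H$ at most once. On subsets of
$H$, the map $F\mapsto S_g(F)$ therefore preserves unions and intersections,
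and it raises dimension by at most one. Thus $\beta_s$ is a simple regular
valuation on $\Pol(H)$, and it is invariant by \eqref{eq:equivariance}. By
induction, $\beta_s$ is a multiple of the volume of $H$. A half-turn $h\in G$
about a hyperplane of $H$ preserves this volume and interchanges the two sides
of $H$. Hence $\beta_s(F)=\beta_s(hF)=-\beta_s(F)$, and $\beta_s=0$.

This proves \eqref{eq:kinematic} for all $n$-dimensional $P$ and $Q$. By
invariance of $\lambda$, and of $\mathrm dg$ under inversion,
\[
 \lambda(Q)\vol(P)=\int_G\lambda(P\cap gQ)\dd g
 =\int_G\lambda(g^{-1}P\cap Q)\dd g=\lambda(P)\vol(Q).\qedhere
\]
\end{proof}

\section{Spherical and hyperbolic classifications}

\subsection{Representation and automatic continuity}

\begin{proposition}\label{prop:polytopes}
Every regular invariant valuation $\mu$ on $\Pol(X)$ is a linear combination
of $U_0,\ldots,U_n$.
\end{proposition}

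\begin{proof}
There is a combination $\nu$ of $U_0,\ldots,U_{n-1}$ that agrees with $\mu$ on
the polytopes in a fixed hyperplane. For $n=1$ this holds because $\mu$ is
constant on points, and for $n\geq2$ it follows by induction and
Lemma~\ref{lem:U}. Since $G$ is transitive on hyperplanes, $\mu-\nu$ is
simple. By Proposition~\ref{prop:simple}, it is a multiple of $U_n$.
\end{proof}

We apply this to a monotone valuation by passing to its upper envelope.

\begin{proposition}\label{prop:representation}
Let $\mu$ be an invariant valuation on $\K(X)$ that is continuous, or monotone
on nonempty sets. Then $\mu$ is a linear combination of $U_0,\ldots,U_n$.
\end{proposition}

\begin{proof}
The continuous case follows from Proposition~\ref{prop:polytopes}, because
polytopes are dense. In the monotone case, put $\mu^+(\varnothing)=0$ and
\[
 \mu^+(K)\coloneqq\inf\{\mu(L):L\in\K(X),\ K\subseteq\inter L\}
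 \qquad(K\neq\varnothing).
\]
Then $\mu^+$ is invariant and $\mu^+\geq\mu$. It is upper semicontinuous,
since $K\subseteq\inter L$ is an open condition on $K$. For
$\varnothing\neq K\subseteq Q$, the value $\mu^+(K)$ lies between the value of
$\mu$ on points and $\mu^+(Q)$. So $\mu^+$ is regular on $\Pol(X)$.

To see that $\mu^+$ is a valuation, let $K,L\in\K(X)$ be nonempty with
$K\cup L\in\K(X)$, and work in a chart containing $K\cup L$. Write
$A_\varepsilon$ for the closed Euclidean $\varepsilon$-neighborhood of $A$.
Monotonicity gives $\mu^+(A)=\lim_{\varepsilon\downarrow0}\mu(A_\varepsilon)$
for nonempty compact convex $A$. Moreover,
\[
 K_\varepsilon\cup L_\varepsilon=(K\cup L)_\varepsilon,\qquad
 K_\varepsilon\cap L_\varepsilon=(K\cap L)_\varepsilon,
\]
the latter because every segment from $K$ to $L$ meets $K\cap L$. The
valuation identity for $\mu$ thus passes to the limit.

By Proposition~\ref{prop:polytopes}, $\mu^+$ agrees on polytopes with a
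combination $\varphi$ of the $U_j$. If $\dim K=n$, choose in a chart polytopes
$P_i\subseteq\inter K$ and $R_i\supseteq K$ converging to $K$
\cite[Section~1.8]{SchneiderBodies}. Then
\[
 \varphi(P_i)=\mu^+(P_i)\leq\mu(K)\leq\mu^+(R_i)=\varphi(R_i),
\]
and continuity of $\varphi$ gives $\mu(K)=\varphi(K)$. If $0\leq\dim K<n$,
take in a chart a short vector $v$ not parallel to the affine hull of $K$. The
sets $K+[0,v]$ and $K+[0,-v]$ intersect in $K$. They and their union are
convex and have dimension $\dim K+1$. Downward induction on $\dim K$ now gives
$\mu=\varphi$ on all of $\K(X)$.
\end{proof}

\subsection{Coefficient signs}

\begin{lemma}\label{lem:signs}
The valuation $\varphi=\sum_{j=0}^nc_jU_j$ on $\K(X)$ is monotone on nonempty
sets exactly when $c_1,\ldots,c_n\geq0$. It is monotone exactly when
$c_0\geq0$ as well.
\end{lemma}

\begin{proof}
The conditions are sufficient, since the $U_j$ are monotone and $U_0$ is
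constant on nonempty sets. Comparing $\varnothing$ with a point shows that a
monotone $\varphi$ has $c_0\geq0$.

Let $\varphi$ be monotone on nonempty sets. By Lemma~\ref{lem:U} we may
restrict to flats, so it suffices to prove $c_n\geq0$. In a chart, let $D$ be
the closed ball of radius $1/2$ about $0$ in $e_n^\perp$, and put
$K_t=\conv(D\cup\{te_n\})$ for $0<t<1/2$. Then $U_n(D)=0$ and
$U_n(K_t)\geq ct$ for some $c>0$.

Let $1\leq j<n$. Since $K_t\subseteq D+[0,te_n]$, we have
$|\pi_YK_t\setminus\pi_YD|=O(t)$ uniformly in $Y\in\Gr(\R^n,j)$. For almost
every $Y$, the projection $\pi_Y$ maps $e_n^\perp$ onto $Y$. Then $\pi_YD$ is
a neighborhood of $0$ in $Y$, so $\pi_YK_t=\pi_YD$ for small $t$. Dominated
convergence in \eqref{eq:comparison} gives $U_j(K_t)-U_j(D)=o(t)$. Hence
\[
 0\leq\varphi(K_t)-\varphi(D)=c_nU_n(K_t)+o(t),
\]
which forces $c_n\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}\textup{(i)} and Theorem~\ref{thm:hyperbolic}]
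Proposition~\ref{prop:representation} gives the representations, and
Lemma~\ref{lem:signs} gives the conditions on the coefficients.
Lemma~\ref{lem:U} gives uniqueness, and shows that every combination of the
$U_j$ is a continuous valuation invariant under all isometries.
\end{proof}

\subsection{Closed spherical convex sets}
We use the following classical facts \cite[Sections~2.3, 4.2 and~4.3]{SchneiderCones}.
The conic intrinsic volumes $v_0,\ldots,v_d$ are continuous
$\Orth(d)$-invariant valuations on the closed convex cones in $\R^d$; we set
$v_k=0$ for all other $k$. On a subspace $L$, they satisfy
$v_k(L)=\delta_{k,\dim L}$. If $C$ is not a subspace and $0\leq j<d$, then
Crofton's formula states that
\begin{equation}\label{eq:crofton}
 \tfrac12\,\nu_{d-j}\{L:C\cap L\neq\{0\}\}=v_{j+1}(C)+v_{j+3}(C)+\cdots,
\end{equation}
where $L$ runs through the $(d-j)$-dimensional subspaces of $\R^d$. Finally,
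the product formula \cite[Equation~(2.34)]{SchneiderCones}, which passes from
polyhedral to general cones by continuity, gives
\begin{equation}\label{eq:product}
 v_k\bigl(C\times[0,\infty)\bigr)=\tfrac12\bigl(v_k(C)+v_{k-1}(C)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}\textup{(ii)}]
Let $\mu$ be a monotone invariant valuation on $\Ks(\Sph^n)$. By
part~\textup{(i)} and \eqref{eq:crofton}, it agrees on proper sets with some
$\sum_ja_jv_j^{\mathrm s}$. The two valuations then agree on every $K$, by
induction on the dimension of the largest subspace in $K^\vee$. Indeed, if
$u\neq0$ lies in that subspace, then $u^\perp$ cuts $K$ into two closed halves,
and this dimension is smaller for both halves and for their intersection.

It follows that $a_j$ is the value of $\mu$ on a great $j$-sphere. This proves
uniqueness, and the chain
$\varnothing\subset\Sph^0\subset\cdots\subset\Sph^n$ gives
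$0\leq a_0\leq\cdots\leq a_n$. Continuity and $\Orth(n+1)$-invariance are
inherited from the $v_k$.

Conversely, assume these inequalities. With $a_{-1}=0$ and
$T_j=\sum_{i\geq j}v_i^{\mathrm s}$, we have
\[
 \sum_{j=0}^na_jv_j^{\mathrm s}=\sum_{j=0}^n(a_j-a_{j-1})T_j,
\]
so it suffices to show that each $T_j$ is monotone. The cone
$C=K^\vee\times[0,\infty)\subseteq\R^{n+2}$ is never a subspace, and
\eqref{eq:product} gives $T_j(K)=2\bigl(v_{j+2}(C)+v_{j+4}(C)+\cdots\bigr)$.
By \eqref{eq:crofton}, $T_j(K)$ is the probability that a random subspace of
codimension $j+1$ meets $C\setminus\{0\}$. This probability increases with $K$.
\end{proof}

\end{document}
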